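\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers,sort]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Explosion without percolation]{Explosion without percolation in the divisible sandpile with heavy-tailed masses}
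\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the toppled sites of an i.i.d.\ divisible sandpile on $\Z^d$, $d\ge2$, percolate before the sandpile explodes, and show that the answer depends on the tails of the masses. For Pareto masses of index $\alpha$ close to $1$, all toppled clusters are finite at every subcritical density, although the density of toppled sites tends to one. For $\alpha>d/(d-1)$ an infinite cluster appears strictly before explosion. In $d\ge3$ the latter holds for every non-degenerate law with a moment of order larger than $d/(d-1)$, and for every non-degenerate symmetric law with a moment of order larger than $1$.
\end{abstract}
\maketitle

\section{Introduction}

The divisible sandpile was introduced by \citet{LP09} as a counterpart with real-valued masses of the abelian sandpile. A site holding mass larger than $1$ topples: it keeps mass $1$ and shares the rest equally among its neighbours. The \emph{odometer} $u(x)\in[0,+\infty]$ is the total mass that $x$ sends to each neighbour. Either $u$ is finite everywhere and the configuration \emph{stabilizes}, or $u\equiv+\infty$ and it \emph{explodes}.

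For i.i.d.\ masses of mean $\rho$ on a vertex-transitive graph, \citet{LMPU} proved stabilization for $\rho<1$, explosion for $\rho>1$, and explosion at $\rho=1$ when the variance is positive and finite. \citet{CHRheavy} initiated the study of heavy-tailed masses. They obtained explosion at $\rho=1$ for symmetric laws attracted to a stable law, under conditions on the Green's function. They also showed that the scaling limit of the odometer on the torus, which is Gaussian for finite variance \cite{CHRgauss}, becomes $\alpha$-stable. \citet{BPS} extended critical explosion to all non-degenerate symmetric laws and all graphs of bounded degree. In these results the tails do not affect the phase diagram.

A finer question concerns the \emph{toppled set}
\[
\cT:=\{x\in\Z^d:\,u(x)>0\}.
\]
Does it contain an infinite cluster at some density at which the configuration still stabilizes? For the abelian sandpile this question goes back to \citet{FMR}; see also \citet{PS}. \citet{BP} recently showed that in the divisible sandpile the toppled sites can indeed percolate below mean one. They deduce this from quantitative lower bounds on the odometer at the critical density.

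In this article we show that heavy tails can remove the percolation phase altogether. Consider Pareto masses of index $\alpha>1$ and mean $\rho$. If $\alpha$ is close to $1$, then for \emph{every} $\rho<1$ all clusters of $\cT$ are finite. The untoppled sites percolate for every $\rho<1$, although their density is only $(1-\rho)^{1+o(1)}$. The sandpile thus passes directly from finite clusters to explosion. If instead $\alpha>d/(d-1)$, then $\cT$ percolates on a whole interval of densities below $1$. The sign of the large values matters as well: in $d\ge3$, symmetric stable masses percolate before explosion for every $\alpha\in(1,2]$.

The following picture motivates the proofs. Take $\rho$ close to $1$ and delete all masses larger than $m$. What remains falls short of density one by an amount $T(m)\approx m^{1-\alpha}$. A pile of mass $m$ should therefore spread over a volume of about $m/T(m)$. Piles with mass between $m$ and $2m$ occur with density of order $(\alpha-1)T(m)/m$, so they cover a fraction of order $\alpha-1$ of space, whatever $m$ is. The number of relevant scales diverges as $\rho\uparrow1$, and almost all of space gets covered. For small $\alpha-1$, however, the covered regions do not connect, as in fractal percolation \cite{CCD} and multiscale Boolean models \cite{MPV}. The set left over has dimension $d/\alpha$, and it misses a typical line when $\alpha>d/(d-1)$.

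The difficulty in the first regime is that there is no margin. Piles of all sizes compete for the same deficit, and near $\rho=1$ they use up nearly all of it, so the deficit cannot be divided among the scales in advance. We instead pass a bound on the odometer down from each scale to the next. This step uses the classical non-degeneracy argument for the obstacle problem \cite{Caf}, and it is followed by a renormalization in the style of \citet{Gou}. In the second regime we count untoppled sites through the mass they fail to absorb. In the plane this count is borderline, and we combine it with the tortuosity theorem of \citet{AB}, as \citet{DX} and \citet{AHP} did for the random field Ising model.

\subsection*{Outline of the article}
Section~\ref{sec:setup} contains the assumptions and the results. We prove the absence of percolation in Section~\ref{sec:no} and its presence in Section~\ref{sec:yes}. The proofs of two auxiliary estimates are given in Appendix~\ref{sec:app}.

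\section{Basic setup and main results}\label{sec:setup}

\subsection{Notation}
Throughout $d\ge2$ and the masses $(s(x))_{x\in\Z^d}$ are i.i.d. We write $s$ also for a single mass, and put $\xi:=s-1$. The Euclidean norm is $|\cdot|$, and $B(z,r):=\{x\in\Z^d:\|x-z\|_\infty\le r\}$. Clusters refer to nearest-neighbour paths. A \emph{$*$-path} has steps of $\ell_\infty$-length one, and $*$-clusters are defined accordingly. The constants $c,C>0$ may change from line to line.

Let $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$. For a finite set $\Lambda$, let $\partial\Lambda$ be its outer boundary and $G_\Lambda$ the inverse of $-\Delta$ with zero values outside $\Lambda$. Let $H_\Lambda f$ be the function that is harmonic in $\Lambda$ and equals $f$ outside. Thus
\begin{equation}\label{eq:green}
f=H_\Lambda f+G_\Lambda(-\Delta f).
\end{equation}
We use the following standard estimates for $B=B(z,r)$, $r\ge2$; see \cite{LL}. For $x,y\in B$,
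\begin{equation}\label{eq:gbounds}
G_B(x,y)\le\begin{cases}C(1+|x-y|)^{2-d}&d\ge3,\\ C\log\big(Cr/(1+|x-y|)\big)&d=2,\end{cases}
\qquad G_B\one\le Cr^2,
\end{equation}
and $G_B(z,y)\ge cr^{2-d}$ for $y\in B(z,r/2)$. In particular, for $p\in(1,2]$,
\begin{equation}\label{eq:gp}
\|G_B(x,\cdot)\|_{\ell_p}\le C\big(1+r^{2-d+d/p}\big)\log r.
\end{equation}

By the least action principle \cite[Section~2]{LMPU}, $u$ is the smallest $f\ge0$ with $s+\Delta f\le1$. Let $u_\Lambda$ be the odometer obtained when only sites of $\Lambda$ may topple. It is the smallest $f\ge0$ that vanishes outside $\Lambda$ and satisfies $s+\Delta f\le1$ in $\Lambda$. The \emph{deficit}
\[
D_\Lambda:=1-s-\Delta u_\Lambda
\]
is non-negative in $\Lambda$ and vanishes on $\{u_\Lambda>0\}$. By \eqref{eq:green} we have $u_\Lambda\ge G_A\xi$ for all $A\subset\Lambda$, with equality for $A=\{u_\Lambda>0\}$. Hence, as in \cite{BPS},
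\begin{equation}\label{eq:max}
u_\Lambda(x)=\max_{A\subset\Lambda}G_A\xi(x).
\end{equation}
So $u_\Lambda$ is continuous and non-decreasing in $s$, and $u_\Lambda\uparrow u$ as $\Lambda\uparrow\Z^d$. When $s$ stabilizes we set $u_{\Z^d}:=u$ and define $D_{\Z^d}$ in the same way.

\subsection{Assumptions on the configuration}
The first assumption says that no dyadic range of masses uses more than a small fraction of the deficit left by the smaller masses.

\begin{assumption}\label{ass:no}
We have $s\ge0$ and $\E[s]<1$. For some $\delta\in(0,1)$, the function $T(m):=1-\E[s\one_{\{s\le m\}}]$ satisfies
\[
T(2m)\ge(1-\delta)\,T(m)\qquad\text{for all }m>0.
\]
\end{assumption}

For the second assumption we measure the tails of the piles and of the holes by
\[
\alpha_\pm:=\sup\{p>0:\,\E[(s^\pm)^p]<+\infty\}.
\]

\begin{assumption}\label{ass:yes}
The law of $s$ is non-degenerate, $\E[s]=1$, $\alpha_\pm>1$, and one of the following holds:
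\begin{enumerate}[label=(\alph*)]
\item $d\ge3$ and $\alpha_+>d/(d-1)$;
\item $d\ge3$ and $\alpha_+\ge\alpha_-$;
\item $d=2$, $\E[(s^+)^2]<+\infty$ and $\alpha_->2$.
\end{enumerate}
\end{assumption}

\subsection{Percolation of the toppled set}
Our main result is the following.

\begin{theorem}[Explosion without percolation]\label{thm:no}
For every $d\ge2$ there exists $\delta_d>0$ with the following property. If Assumption~\ref{ass:no} holds with $\delta\le\delta_d$, then almost surely $s$ stabilizes, all $*$-clusters of $\cT$ are finite, and $\Z^d\setminus\cT$ contains an infinite cluster.
\end{theorem}

The point is that $\delta_d$ does not depend on $1-\E[s]$. In the opposite direction we have:

\begin{theorem}[Percolation before explosion]\label{thm:yes}
Let $\mu$ be a law satisfying Assumption~\ref{ass:yes}. For every law in some weak neighbourhood of $\mu$, the set $\cT$ almost surely contains an infinite cluster. In particular, if $s$ has law $\mu$ and $\rho<1$ is close enough to $1$, then both $\rho s$ and $s-(1-\rho)$ stabilize with an infinite toppled cluster.
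\end{theorem}

\begin{remark}
For light-tailed masses, percolation below mean one is due to \cite{BP}, and there we claim only a different proof. Theorem~\ref{thm:no} shows that it cannot hold for all laws with finite mean. Case (b) of Assumption~\ref{ass:yes} includes, for $d\ge3$ and $\alpha\in(1,2]$, the symmetric laws of \cite{CHRheavy}.
\end{remark}

Both behaviours occur within a single family. For $\alpha>1$ let $Z_\alpha$ be the Pareto variable of mean one:
\[
\prob(Z_\alpha>x)=(x_0/x)^\alpha,\qquad x\ge x_0:=(\alpha-1)/\alpha.
\]

\begin{corollary}[A transition in the tail index]\label{cor:pareto}
Let $d\ge2$ and $s=\rho Z_\alpha$.
\begin{enumerate}[label=(\roman*)]
\item If $1<\alpha\le1+\delta_d$, then for every $\rho\in(0,1)$, almost surely, $\cT$ has only finite clusters and its complement percolates.
\item If $\alpha>d/(d-1)$, then $\cT$ percolates for all $\rho<1$ close enough to $1$.
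\item For every $\alpha>1$ there is $C$ such that, for $\rho\in[1/2,1)$,
\[
1-\rho\le\prob(0\notin\cT)\le C(1-\rho)\,|\log(1-\rho)|^{3d}.
\]
\end{enumerate}
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Tail index & Pareto, $d\ge2$ & Symmetric, $d\ge3$\\
\hline
$1<\alpha\le1+\delta_d$ & no (Thm.~\ref{thm:no}) & yes (Thm.~\ref{thm:yes})\\
$1+\delta_d<\alpha\le d/(d-1)$ & not decided here & yes (Thm.~\ref{thm:yes})\\
$\alpha>d/(d-1)$ & yes (Thm.~\ref{thm:yes}) & yes (Thm.~\ref{thm:yes})\\
\hline
\end{tabular}
\medskip
\caption{Does $\cT$ percolate at some density below $1$?}
\end{table}

\begin{remark}
We do not prove that a single critical index separates the two regimes, and we do not expect $d/(d-1)$ to be optimal. Masses with heavy negative tails in $d=2$ are not covered. Neither is the question of \cite{FMR} for the abelian sandpile.
\end{remark}

\section{Proof of Theorem~\ref{thm:no}}\label{sec:no}

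\subsection{Preliminaries}
Stabilization follows from $\E[s]<1$ by \cite[Lemma~4.2]{LMPU}. In this section all constants depend only on $d$, and $\delta$ is small in terms of $d$. For $n\ge0$ set
\[
r_n:=2^{n+3},\qquad m_n:=\inf\{m>0:\,m\ge r_n^d\,T(m)\},\qquad\kappa_n:=T(m_n).
\]
Here $m_n$ is the mass of a pile that spreads over distance $r_n$, and $\kappa_n$ is the deficit available to it. Define the centred truncated masses
\[
\zeta_n(x):=s(x)\one_{\{s(x)\le m_n\}}-(1-\kappa_n),
\]
and the numbers
\[
\beta_n:=r_n^d\,\E\big[\min(s/m_n,1)^2\big],\qquad b_n:=\sum_{j=0}^n2^{j-n}\beta_j.
\]
Directly from these definitions, for $k\ge2$,
\begin{equation}\label{eq:mom}
\prob(s>m_n)\le\beta_nr_n^{-d},\qquad\E|\zeta_n|^k\le2^km_n^k\beta_nr_n^{-d}.
\end{equation}
The next two lemmas are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:scales}
For all $n\ge0$,
\[
\kappa_nr_n^d\le m_n\le2\kappa_nr_n^d,\qquad\kappa_{n+1}\le\kappa_n\le\sqrt2\,\kappa_{n+1},\qquad\kappa_n-\kappa_{n+1}\le C\beta_n\kappa_n.
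\]
Moreover $\prob(s>1/2)\le4\delta$, $\beta_n\le b_n\le C\delta$, and $\sum_nb_n<+\infty$.
\end{lemma}

\begin{lemma}\label{lem:lower}
If $B$ is a ball of radius $r_n$, then
\[
\E\Big[\max_{B}\big((G_B\zeta_n)^-\big)^{2d}\Big]\le Cb_n(\kappa_nr_n^2)^{2d}.
\]
\end{lemma}

Lemma~\ref{lem:lower} controls only the negative part. This is necessary, since $G_B\zeta_n$ has high positive spikes at the piles.

By the Harnack inequality there is $C_0\ge1$ such that
\begin{equation}\label{eq:harnack}
H_{B(z,r_n)}f\le C_0\,H_{B(z,r_n)}f(z)\quad\text{on }B(z,7r_n/8)
\end{equation}
for all $n$, $z$ and $f\ge0$. We fix $\eta:=(4096\,d\,C_0)^{-1}$.

Let $z_n(x)$ be the point of $2^n\Z^d$ obtained by rounding each coordinate of $x$ to the nearest multiple of $2^n$, rounding up in case of a tie. The \emph{cell} of level $n$ centred at $z\in2^n\Z^d$ is $\{x:z_n(x)=z\}$.

\begin{definition}\label{def:good}
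Let $B=B(z,r_n)$ and $V=G_B\zeta_n$. The cell of level $0$ centred at $z$ is \emph{good} if $s\le1/2$ on $B$. The cell of level $n\ge1$ centred at $z$ is \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $s\le m_n$ on $B$;
\item\label{G2} $V\ge-\eta\kappa_nr_n^2$ on $B$;
\item\label{G3} $H_{B'}V(z')\le\eta\kappa_nr_n^2$ for every $z'\in2^{n-1}\Z^d\cap B(z,2^n)$, where $B'=B(z',r_{n-1})$.
\end{enumerate}
A cell that is not good is \emph{bad}.
\end{definition}

Whether a cell is good depends only on the masses in $B$. The balls in \ref{G3} satisfy
\begin{equation}\label{eq:nested}
B'\cup\partial B'\subset B(z,5\cdot2^n+1)\subset B(z,3r_n/4).
\end{equation}

\subsection{Overview of the proof}
The proof has three steps.

\begin{step}\label{step:rare}
A cell of level $0$ is bad with probability at most $C\delta$. A cell of level $n\ge1$ is bad with probability at most $Cb_n$.
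\end{step}

\begin{step}\label{step:cover}
Every site of $\cT$ lies in a bad cell.
\end{step}

\begin{step}\label{step:renorm}
Almost surely, for all large $R$, every $*$-cluster of $\cT$ that meets $B(0,R)$ has $\ell_\infty$-diameter at most $R/10$.
\end{step}

Step~\ref{step:renorm} implies the theorem. It shows at once that all $*$-clusters are finite. Next, a $*$-circuit in the plane $\Z^2\times\{0\}^{d-2}$ that surrounds the origin and whose farthest point is at $\ell_\infty$-distance $R$ has diameter at least $R$. So for large $R_0$ no such circuit in $\cT$ surrounds the square of radius $R_0$. By planar duality, the complement of $\cT$ has an infinite cluster in this plane.

\subsection{Proof of the steps}

\begin{proof}[Proof of Step~\ref{step:rare}]
Level $0$ is covered by Lemma~\ref{lem:scales}. For $n\ge1$, condition \ref{G1} fails with probability at most $C\beta_n$ by \eqref{eq:mom}. Condition \ref{G2} fails with probability at most $Cb_n$ by Lemma~\ref{lem:lower} and Markov's inequality. As for \ref{G3}, by \eqref{eq:green},
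\[
H_{B'}V(z')=\sum_{y\in B}\big(G_B(z',y)-G_{B'}(z',y)\big)\zeta_n(y).
\]
As a function of $y$, the coefficient is harmonic in $B'$ and equals $G_B(z',y)$ outside $B'$. By \eqref{eq:gbounds} it lies between $0$ and $Cr_n^{2-d}$. The sum is centred, and by \eqref{eq:mom} and Lemma~\ref{lem:scales} its variance is at most
\[
Cr_n^{4-2d}m_n^2\beta_n\le C\beta_n(\kappa_nr_n^2)^2.
\]
We conclude by Chebyshev's inequality, since the number of points $z'$ is bounded.
\end{proof}

\begin{proof}[Proof of Step~\ref{step:cover}]
Suppose that all the cells containing $x$ are good. Write $z_n=z_n(x)$ and $B_n=B(z_n,r_n)$. Since $\|z_n-z_{n-1}\|_\infty\le2^n$, the balls $B_n$ increase to $\Z^d$ by \eqref{eq:nested}. It therefore suffices to fix $N$ and show that $U:=u_{B_N}$ vanishes at $x$.

Let $a_n:=H_{B_n}U(z_n)$. We prove by downward induction that
\begin{equation}\label{eq:ind}
a_n\le8\eta\kappa_nr_n^2,\qquad0\le n\le N.
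\end{equation}
We have $a_N=0$. Assume \eqref{eq:ind} for some $n\ge1$, and put
\[
V:=G_{B_n}\zeta_n,\qquad w:=U-V,\qquad A:=\eta\kappa_nr_n^2.
\]
By \ref{G1} we have $\zeta_n=s-1+\kappa_n$ on $B_n$. Also $\Delta U=1-s$ wherever $U>0$. Together with \ref{G2}, this gives
\begin{equation}\label{eq:w}
\Delta w=\kappa_n\ \text{ on }B_n\cap\{U>0\},\qquad w\le A\ \text{ on }B_n\cap\{U=0\}.
\end{equation}
Thus $w-H_{B_n}U$ is subharmonic on $B_n\cap\{U>0\}$, is at most $A$ on the rest of $B_n$, and vanishes on $\partial B_n$. The maximum principle, \eqref{eq:harnack} and \eqref{eq:ind} yield
\begin{equation}\label{eq:rough}
w\le A+H_{B_n}U\le A+8C_0A\quad\text{on }B(z_n,7r_n/8).
\end{equation}

We now improve this bound on a smaller ball. Fix $y\in B(z_n,3r_n/4)$ and consider
\[
f(v):=w(v)-\frac{\kappa_n}{2d}|v-y|^2,\qquad v\in B(y,r_n/8).
\]
By \eqref{eq:w}, $f$ is harmonic where $U>0$, and $f\le A$ where $U=0$. If $\|v-y\|_\infty=r_n/8$, then by \eqref{eq:rough} and the choice of $\eta$,
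\[
f(v)\le A+8C_0\eta\kappa_nr_n^2-\frac{\kappa_nr_n^2}{128d}\le A.
\]
The maximum principle gives $w(y)=f(y)\le A$. By \eqref{eq:nested} we conclude that $U\le V+A$ on $\partial B_{n-1}$. Hence, by \ref{G3},
\[
a_{n-1}\le H_{B_{n-1}}V(z_{n-1})+A\le2\eta\kappa_nr_n^2\le8\eta\kappa_{n-1}r_{n-1}^2.
\]
This proves \eqref{eq:ind}.

Finally, $z_0=x$ and $s\le1/2$ on $B_0$. So $U$ is subharmonic on $B_0$: indeed $\Delta U\ge1/2$ where $U>0$, and $\Delta U\ge0$ where $U=0$. By \eqref{eq:harnack} and \eqref{eq:ind}, at each neighbour of $x$ we have $U\le C_0a_0\le512\,C_0\eta$. Therefore
\[
\Delta U(x)\le1024\,d\,C_0\eta=1/4,
\]
which forces $U(x)=0$.
\end{proof}

\begin{proof}[Proof of Step~\ref{step:renorm}]
Let $\cB_n$ be the union of the bad cells of level at most $n$, and let $\ell_n:=2^{n+4}$. For $y\in2^n\Z^d$, let $E_n(y)$ be the event that $\cB_n$ contains a $*$-path from $B(y,\ell_n)$ to a site at $\ell_\infty$-distance $2\ell_n$ from $y$. This event depends only on the masses in $B(y,3\ell_n)$. Its probability $p_n$ does not depend on $y$.

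Suppose that $E_{n+4}(0)$ occurs and that no bad cell of level $n+1,\dots,n+4$ meets $B(0,32\ell_n)$. Then $\cB_n$ contains a $*$-path from distance $16\ell_n$ to distance $32\ell_n$ from the origin. Take points of this path at distances $20\ell_n$ and $28\ell_n$, and round them to $y_1,y_2\in2^n\Z^d$. Both $E_n(y_1)$ and $E_n(y_2)$ occur, and $\|y_1-y_2\|_\infty>6\ell_n$. The number of possible pairs $(y_1,y_2)$ is bounded, and for each of them the two events are independent. By Step~\ref{step:rare} there is a constant $C_1$ with
\begin{equation}\label{eq:rec}
p_{n+4}\le C_1p_n^2+C_1\sum_{i=n+1}^{n+4}b_i,\qquad p_0\le C_1\delta.
\end{equation}

Recall that $b_i\le C\delta$. We now fix $\delta_d$ so small that \eqref{eq:rec} gives, by induction, $p_n\le1/(2C_1)$ for all $n\in4\N$. For such $n$ it follows that $p_{n+4}\le p_n/2+C_1\sum_{i=n+1}^{n+4}b_i$. Since $\sum_ib_i<+\infty$, we obtain $\sum_{n\in4\N}p_n<+\infty$.

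By the Borel--Cantelli lemma, almost surely the following hold:
\begin{itemize}
\item for all large $n\in4\N$, no event $E_n(y)$ with $y\in B(0,1000\ell_n)$ occurs;
\item for all large $i$, no bad cell of level $i$ meets $B(0,1000\ell_i)$.
\end{itemize}
By the second property and Step~\ref{step:cover}, $\cT\cap B(0,1000\ell_n)\subset\cB_n$ for large $n$. By the first, for large $n\in4\N$ every $*$-cluster of $\cT$ meeting $B(0,800\ell_n)$ has diameter at most $4\ell_n$. Every large $R$ lies in $[50\ell_n,800\ell_n]$ for some $n\in4\N$, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:yes}}\label{sec:yes}

\subsection{Preliminaries}
Constants may now depend on the law of $s$. We work with the finite-range approximation
\[
\cT_r:=\{x:\,u_{B(x,2r)}(x)>0\}\subset\cT,\qquad q(r):=\prob(0\notin\cT_r).
\]
The main estimate is the following.

\begin{proposition}\label{prop:q}
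Let Assumption~\ref{ass:yes} hold. If $d\ge3$, then $\liminf_{r\to+\infty}rq(r)=0$. If $d=2$, then $q(r)\le Cr^{-1}(\log r)^{8}$ for $r\ge2$.
\end{proposition}

We need two lemmas. The first bounds the probability that a site is untoppled by the deficit around it.

\begin{lemma}\label{lem:contact}
Let $a<b$ and $\pi_0>0$ satisfy $\prob(s\le a)\ge\pi_0$ and $\prob(s\ge b)\ge\pi_0$. Let $\Lambda$ be finite, or let $\Lambda=\Z^d$ and $\E[s]<1$. If $K\in\N$ and $B(x,2K)\subset\Lambda$, then
\[
\prob(u_\Lambda(x)=0)\le(1-\pi_0)^K+CK^{2d}\sum_{z\in B(x,2K)}\E[D_\Lambda(z)],
\]
where $C$ depends only on $d$, $\pi_0$ and $b-a$.
\end{lemma}

\begin{proof}
Let $B=B(x,2K)$ and fix $y\in B(x,K)$. Obtain $s'$ from $s$ by replacing $s(y)$ with an independent copy, and use primes for the quantities associated with $s'$. Consider the event
\[
\{u_\Lambda(x)=0,\ s(y)\ge b,\ s'(y)\le a\}.
\]
On it, $w:=u_\Lambda-u'_\Lambda$ is non-negative and $w(x)=0$. Moreover, in $B$,
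\[
-\Delta w=s-s'+D_\Lambda-D'_\Lambda\ge(b-a)\one_{\{y\}}-D'_\Lambda.
\]
By \eqref{eq:green} applied at $x$,
\[
\sum_{z\in B}G_B(x,z)D'_\Lambda(z)\ge(b-a)G_B(x,y).
\]
The bounds on the Green's function then give $\sum_{z\in B}D'_\Lambda(z)\ge cK^{-d}$. Since $s'$ has the law of $s$, Markov's inequality yields
\[
\pi_0\,\prob\big(u_\Lambda(x)=0,\ s(y)\ge b\big)\le CK^d\sum_{z\in B}\E[D_\Lambda(z)].
\]
Sum over $y\in B(x,K)$. The probability that $s<b$ on all of $B(x,K)$ is at most $(1-\pi_0)^K$.
\end{proof}

\begin{lemma}\label{lem:laplace}
Let $p\in(1,2]$, and let $(Y_y)$ be finitely many independent centred variables with $\E|Y_y|^p\le A$. If $\|a\|_{\ell_p}\le L$ and $a_yY_y\ge-L$ for all $y$, then
\[
\E\exp\Big(-\frac1L\sum_ya_yY_y\Big)\le e^A.
\]
\end{lemma}

\begin{proof}
Apply the inequality $e^{-t}\le1-t+|t|^p$, valid for $t\ge-1$, to each factor.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:q} for light holes}
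Suppose that $\alpha_->2$. If $d\ge3$, then $\alpha_+>d/(d-1)$ in both cases (a) and (b), and we choose $p\in(d/(d-1),2]$ with $\E|s|^p<+\infty$. If $d=2$ we take $p=2$. Let $\Lambda=B(0,r)$ with $r$ large, and set
\[
h(r):=\max_{x\in\Lambda}\E[u_\Lambda(x)].
\]

We first bound $q(r)$ in terms of $h(r)$. The function $\varphi(x):=\prod_i\cos(\pi x_i/(2r+2))$ vanishes on $\partial\Lambda$ and is at least $c$ on $B(0,3r/4)$. It satisfies $-\Delta\varphi=\lambda\varphi$ with $\lambda\le Cr^{-2}$. Since $\E[s]=1$, summation by parts gives
\[
\sum_{x\in\Lambda}\varphi(x)\E[D_\Lambda(x)]=\lambda\sum_{x\in\Lambda}\varphi(x)\E[u_\Lambda(x)]\le Cr^{d-2}h(r).
\]
For $x\in B(0,r/2)$ we have $\Lambda\subset B(x,2r)$, so $q(r)\le\prob(u_\Lambda(x)=0)$. Apply Lemma~\ref{lem:contact} with $K$ a large multiple of $\log r$, and average over these $x$. We obtain
\begin{equation}\label{eq:qh}
q(r)\le C(\log r)^{3d}\,r^{-2}\,(1+h(r)).
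\end{equation}

It remains to bound $h(r)$. Choose $p'\in(2,\alpha_-)$ and $\theta\in(1/(p'-1),1)$, and put $M:=r^\theta$. Write
\[
\max(\xi,-M)=Y+\mu_M,\qquad\mu_M:=\E[(\xi^--M)^+]\le CM^{1-p'}.
\]
The variables $Y(x)$ are centred, are at least $-2M$, and have $p$-th moments bounded uniformly in $r$. Let $V:=G_\Lambda Y$. For $A\subset\Lambda$ we have $G_AY=V-H_AV\le V+\max_\Lambda V^-$. Hence \eqref{eq:max} gives
\[
u_\Lambda\le Cr^2\mu_M+V+\max_\Lambda V^-.
\]
By \eqref{eq:gbounds} and \eqref{eq:gp}, Lemma~\ref{lem:laplace} applies to each $V(x)$ with $L=C(M+r^{2-d+d/p})\log r$. By Jensen's inequality,
\[
\E\Big[\max_\Lambda V^-\Big]\le L\log\Big(1+\sum_{x\in\Lambda}\E\big[e^{-V(x)/L}\big]\Big)\le CL\log r.
\]
Therefore
\[
h(r)\le Cr^{2-\theta(p'-1)}+C\big(r^\theta+r^{2-d+d/p}\big)(\log r)^2.
\]
For $d\ge3$ all three exponents of $r$ are smaller than $1$. For $d=2$ we get $h(r)\le Cr(\log r)^2$. In both cases \eqref{eq:qh} gives the claim.\qed

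\subsection{Proof of Proposition~\ref{prop:q} for heavy holes}
Suppose now that $\alpha:=\alpha_-\in(1,2]$, so that $d\ge3$. The idea is to treat the deepest holes as sinks. The remaining masses then have mean larger than one.

Put $p_0:=\min(\alpha_+,\alpha)$. We claim that
\begin{equation}\label{eq:exp}
\frac\alpha2\Big(2-d+\frac d{p_0}\Big)<1.
\end{equation}
If $p_0=\alpha$, the left-hand side equals $1-(d-2)(\alpha-1)/2$. Otherwise $p_0>d/(d-1)$, so the bracket is smaller than $1$. This proves \eqref{eq:exp}.

Fix a small $\eps>0$ and let $p:=p_0-\eps>1$. We have $\prob(\xi<-t)\le Ct^{-\alpha+\eps}$ for $t\ge1$. There are also arbitrarily large $M$ with
\[
\mu_M=\E[(\xi^--M)^+]\ge M^{1-\alpha-\eps}.
\]
Indeed, otherwise $\prob(\xi^->2M)\le M^{-\alpha-\eps}$ for all large $M$, contradicting the definition of $\alpha_-$. For such an $M$, set
\[
r:=\lfloor M^{\alpha/2-\eps}\rfloor,\qquad\ell:=M^{5\eps},\qquad B:=B(0,2r),\qquad g:=G_B(0,\cdot).
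\]
Let $M(y):=M/\ell$ for $y\in B(0,\ell)$ and $M(y):=M$ otherwise. Since $g(y)\le C/(1+|y|)$, we have
\begin{equation}\label{eq:gM}
g(y)M(y)\le CM/\ell\qquad\text{for all }y.
\end{equation}
Define the set of sinks $S:=\{y\in B:\,\xi(y)<-M(y)\}$ and the event
\[
F:=\Big\{S\cap B(0,\ell)=\emptyset,\ \ \sum_{y\in S}g(y)\le M^{-\eps/2}\Big\}.
\]

The first condition in $F$ fails with probability at most $C\ell^d(M/\ell)^{-\alpha+\eps}$, which is $o(1/r)$ for small $\eps$. The sum $\sum_{y\notin B(0,\ell)}g(y)\one_{\{y\in S\}}$ has independent terms in $[0,C/\ell]$. Its mean is at most $Cr^2M^{-\alpha+\eps}\le CM^{-\eps}$. By Chernoff's bound it exceeds $M^{-\eps/2}$ with probability at most $\exp(-c\ell M^{-\eps/2})$. Hence $\prob(F^c)=o(1/r)$.

Condition on $S$, assume that $F$ holds, and let $A:=B\setminus S$. Simple random walk from $0$ hits $S$ before leaving $B$ with probability at most $2d\sum_{y\in S}g(y)=o(1)$. By the strong Markov property and \eqref{eq:gbounds}, for large $M$,
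\[
G_A\one(0)\ge G_B\one(0)-o(r^2)\ge cr^2.
\]
Given $S$, the variables $\xi(y)$, $y\in A$, are independent, and $\xi(y)$ is conditioned to be at least $-M(y)$. Since $\E[\xi]=0$, their conditional means $\mu(y)$ lie in $[\mu_M,C]$. Their $p$-th moments are bounded. By \eqref{eq:max},
\[
u_B(0)\ge G_A\xi(0)\ge cM^{1-3\eps}+\sum_{y\in A}G_A(0,y)\big(\xi(y)-\mu(y)\big).
\]
We apply Lemma~\ref{lem:laplace} to the last sum with $L=CM^{1-5\eps}$. The lower bound on the terms holds by \eqref{eq:gM}. The bound $\|g\|_{\ell_p}\le L$ holds for small $\eps$ by \eqref{eq:gp} and \eqref{eq:exp}. Thus, on $F$,
\[
\prob(u_B(0)=0\mid S)\le C\exp(-cM^{2\eps}).
\]
So $q(r)=o(1/r)$ along the chosen sequence.\qed

\subsection{The planar case}
In $d=2$, Proposition~\ref{prop:q} leaves just enough untoppled sites for a nearly straight path across a box. We exclude such paths with the following lattice form of a known theorem. Paths are viewed as polygonal curves. A family of rectangles, of any orientations, is \emph{well separated} if the distance from each of them to the others is at least its own diameter.

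\begin{theorem}[{\citet[Theorem~1.3]{AB}}]\label{thm:AB}
For each $r\in\N$ let $\mathcal Z_r$ be a random subset of $B(0,2r)\subset\Z^2$. Suppose that there are $\sigma,\lambda\in(0,1)$ with the following property. For all $r$ and $k$, and all well separated families of $k$ rectangles with lengths $\ell_i\ge1$ and widths $\sigma\ell_i$, the probability that each rectangle is traversed lengthwise by a $*$-path in $\mathcal Z_r$ is at most $\lambda^k$.

Then there is $\gamma>1$ such that, with probability tending to one as $r\to+\infty$, every $*$-path in $\mathcal Z_r$ of diameter at least $r$ contains at least $r^\gamma$ distinct sites.
\end{theorem}

\begin{proposition}\label{prop:plane}
Let $d=2$ and let Assumption~\ref{ass:yes} hold. With probability tending to one as $r\to+\infty$, the set $\mathcal Z_r:=B(0,2r)\setminus\cT_r$ contains no $*$-path of diameter at least $r$.
\end{proposition}

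\begin{proof}
By Proposition~\ref{prop:q}, $\E|\mathcal Z_r|\le Cr(\log r)^8$. By Markov's inequality it therefore suffices to check the hypothesis of Theorem~\ref{thm:AB}.

Consider a rectangle of length $\ell\ge\ell_0$, with $\sigma$ and $\ell_0$ to be chosen. We may assume $\ell\le6r$, since longer rectangles cannot be traversed. Let $z$ be a site closest to its centre, and put $Q:=B(z,\lfloor\ell/8\rfloor)$ and $V:=G_Q\xi$. For $x\in Q$ we have $Q\subset B(x,2r)$. So by \eqref{eq:max}, $V(x)>0$ implies $x\in\cT_r$.

Let $I$ be a horizontal or vertical lattice segment centred at $z$, of half-length $\lceil3\sigma\ell\rceil$, that makes an angle of at least $\pi/4$ with the long side. For $\sigma$ small and $\ell_0$ large, $I\subset Q$, and every $*$-path traversing the rectangle contains a site of $I$. We claim that
\begin{equation}\label{eq:block}
\prob(V>0\text{ on }I)\ge1/4.
\end{equation}

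The variance of $V(z)$ is at least $c\ell^2$, and its coefficients are at most $C\log\ell$. By the Lindeberg central limit theorem there is $c_1>0$ such that $\prob(V(z)>c_1\ell)\ge2/5$ for large $\ell$.

For the increments, expand $G_Q$ in the sine eigenfunctions of $Q$, indexed by $j\in\N^2$. The eigenvalues are at least $c|j|^2\ell^{-2}$, so
\[
\E\big[(V(x)-V(y))^2\big]\le C\sum_j\frac{\ell^2}{|j|^4}\min\Big(1,\frac{|j||x-y|}\ell\Big)^2\le C\ell^{1/2}|x-y|^{3/2}.
\]
Let $2^J$ be the least power of two exceeding the length of $I$. Bound the largest dyadic increment of each length by the $\ell_2$-norm of all such increments. This gives
\[
\E\Big[\max_{x\in I}|V(x)-V(z)|\Big]\le C\sum_{i=0}^J\big(2^{J-i}\ell^{1/2}2^{3i/2}\big)^{1/2}\le C\sigma^{3/4}\ell.
\]
Choosing $\sigma$ small and then $\ell_0$ large proves \eqref{eq:block}.

Now take $k$ well separated rectangles. If at least half of them have length at least $\ell_0$, their boxes $Q$ are disjoint. By \eqref{eq:block} they are all traversed with probability at most $(3/4)^{k/2}$.

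Otherwise we can select $ck$ rectangles of length less than $\ell_0$ whose $2$-neighbourhoods are disjoint. If such a rectangle is traversed, its neighbourhood contains a site with $s\le1$. This has probability at most $1-\prob(s>1)^C<1$, independently for the selected rectangles. In both cases we obtain a bound $\lambda^k$ with $\lambda<1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
For $d\ge3$, declare an edge $\{z,z'\}$ of $\Z^d$ open if the lattice segment from $rz$ to $rz'$ lies in $\cT_r$. Under $\mu$ an edge is closed with probability at most $(r+1)q(r)$. For $d=2$, declare a site $z$ open if $B(rz,2r)\setminus\cT_r$ contains no $*$-path of diameter at least $r$.

In both cases the range of dependence is bounded independently of $r$ and of the law of the masses. By \cite{LSS}, such a process dominates Bernoulli percolation with a parameter that tends to one as the probability of being closed tends to zero. Hence there is $\eps_d>0$ such that $\cT_r$ almost surely percolates whenever this probability is less than $\eps_d$. For $d\ge3$ this is immediate. For $d=2$, if $\cT_r$ did not percolate, its complement would contain $*$-circuits around every box. The closed sites would then contain such circuits too, which the Peierls argument excludes.

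By Propositions~\ref{prop:q} and~\ref{prop:plane} we can fix $r$ such that, under $\mu$, the probability of being closed is less than $\eps_d$. By \eqref{eq:max}, the event that a given edge or site is open is an open subset of a finite-dimensional space of masses. By the portmanteau theorem, the same strict inequality holds for all laws in a weak neighbourhood of $\mu$. Since $\cT_r\subset\cT$, this proves the first assertion. The second follows because laws of mean less than one stabilize \cite[Lemma~4.2]{LMPU}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pareto}]
For $s=\rho Z_\alpha$,
\[
T(m)=1-\rho+\rho\min\big(1,(\rho x_0/m)^{\alpha-1}\big).
\]
So $T(2m)\ge2^{1-\alpha}T(m)$, and Assumption~\ref{ass:no} holds with $\delta=1-2^{1-\alpha}\le\alpha-1$ for every $\rho<1$. This gives (i).

The law of $Z_\alpha$ has $\alpha_+=\alpha$ and $\alpha_-=+\infty$, so (ii) follows from Theorem~\ref{thm:yes}.

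For (iii), conservation of density \cite[Proposition~3.1]{LMPU} gives $\E[D_{\Z^d}(0)]=1-\rho$. Since $s\ge0$, we have $D_{\Z^d}(0)\le\one_{\{u(0)=0\}}$, which is the lower bound. The upper bound is Lemma~\ref{lem:contact} with $a=1$, $b=2$ and $K$ a large multiple of $|\log(1-\rho)|$. Here $\pi_0$ can be chosen uniformly in $\rho\in[1/2,1)$.
\end{proof}

\appendix
\section{Auxiliary estimates}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:scales}}
We assume $(1-\delta)^{d+1}\ge2^{-1/2}$, so that in particular $\delta\le1/4$. The function $T$ is non-increasing and right-continuous, and $1-\E[s]\le T\le1$. Hence $m_n$ is positive, finite and non-decreasing in $n$, and $m_n\ge\kappa_nr_n^d$. For $m\in[m_n/2,m_n)$ we have
\[
m<r_n^dT(m)\le r_n^d\kappa_n/(1-\delta).
\]
Letting $m\uparrow m_n$ gives $m_n\le2\kappa_nr_n^d$.

It follows that $m_{n+1}\le2^{d+1}m_n$, and so $\kappa_{n+1}\ge(1-\delta)^{d+1}\kappa_n\ge\kappa_n/\sqrt2$. By \eqref{eq:mom},
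\[
\kappa_n-\kappa_{n+1}\le m_{n+1}\prob(s>m_n)\le C\beta_n\kappa_n.
\]

Assumption~\ref{ass:no} says that $\E[s\one_{\{m<s\le2m\}}]\le\delta T(m)$ for all $m$. Summing over dyadic ranges,
\begin{align*}
\prob(s>m)&\le\sum_{i\ge0}\frac{\delta\,T(2^im)}{2^im}\le\frac{2\delta\,T(m)}m,\\
\E\big[s^2\one_{\{s\le m\}}\big]&\le\sum_{i\ge0}2^{-i}m\,\delta\,(1-\delta)^{-i-1}T(m)\le C\delta\,m\,T(m).
\end{align*}
These bounds give $\prob(s>1/2)\le4\delta$ and $\beta_n\le C\delta r_n^d\kappa_n/m_n\le C\delta$. Hence $b_n\le C\delta$.

Finally, $m_n\ge(1-\E[s])r_n^d$, so
\[
\sum_nb_n\le2\sum_n\beta_n\le\frac2{(1-\E[s])^2}\,\E\Big[\sum_n\min\big(s^2r_n^{-d},r_n^d\big)\Big]\le\frac{C\,\E[s]}{(1-\E[s])^2}<+\infty.
\]
This completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}
Let $k:=2d$, and write $\|\cdot\|_k$ for the norm of $L^k(\prob)$. Let $P_t$ be the semigroup generated by $\Delta$ with killing outside $B$, so that $G_B=\int_0^\infty P_t\,\mathrm dt$. Its kernel satisfies
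\[
0\le P_t(x,y)\le C(1+t)^{-d/2},\qquad\sum_yP_t(x,y)\le1.
\]
Let $I_0:=[0,r_0^2]$ and $I_j:=[r_{j-1}^2,r_j^2]$ for $1\le j\le n$. For $t\in I_j$ we truncate the masses at $m_j$. Since $\zeta_n\ge\zeta_j-(\kappa_j-\kappa_n)$, we have
\begin{equation}\label{eq:trunc}
-P_t\zeta_n\le|P_t\zeta_j|+\kappa_j-\kappa_n.
\end{equation}

For $t\in I_j$ the kernel of $P_{t/2}$ is at most $Cr_j^{-d}$. Rosenthal's inequality, \eqref{eq:mom} and Lemma~\ref{lem:scales} give
\[
\E|P_{t/2}\zeta_j(y)|^k\le C\big(r_j^{-d}\,\E|\zeta_j|^2\big)^{k/2}+Cr_j^{-d(k-1)}\,\E|\zeta_j|^k\le C\beta_j\kappa_j^k.
\]
By the semigroup property and Jensen's inequality, for every $x\in B$,
\[
|P_t\zeta_j(x)|^k\le Cr_j^{-d}\sum_{y\in B}|P_{t/2}\zeta_j(y)|^k.
\]
Since $\kappa_j\le2^{(n-j)/2}\kappa_n$, we obtain for $t\in I_j$
\begin{equation}\label{eq:sup}
\Big\|\max_B|P_t\zeta_j|\Big\|_k\le C\,2^{(n-j)/2}\kappa_j\beta_j^{1/k}\le C\,2^{n-j}\kappa_n\beta_j^{1/k}.
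\end{equation}

The times $t\ge r_n^2$ contribute $G_BP_{r_n^2}\zeta_n$, whose modulus is at most $Cr_n^2\max_B|P_{r_n^2}\zeta_n|$. By Lemma~\ref{lem:scales}, the deterministic terms in \eqref{eq:trunc} contribute at most
\[
\sum_{j\le n}r_j^2(\kappa_j-\kappa_n)\le C\sum_{i<n}r_i^2\beta_i\kappa_i\le C\kappa_nr_n^2\sum_{i<n}2^{i-n}\beta_i^{1/k}.
\]
Now integrate \eqref{eq:sup} over $I_j$, which has length at most $4^{j-n}r_n^2$, and sum over $j$. Altogether,
\[
\Big\|\max_B(G_B\zeta_n)^-\Big\|_k\le C\kappa_nr_n^2\sum_{j\le n}2^{j-n}\beta_j^{1/k}\le C\kappa_nr_n^2\,b_n^{1/k},
\]
where the last step is Jensen's inequality.\qed

\end{document}
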